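\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Sd}{\mathcal{S}_d}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\allowdisplaybreaks

\title{Exact almost sure uniform rates for Dirichlet kernel density estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the almost sure size of the uniform deviation of the Dirichlet kernel density estimator on the closed $d$-dimensional simplex. For every density and every bandwidth sequence $b_n\to0$, an explicit series decides whether a given rate holds. For continuous densities, this yields a necessary and sufficient condition for uniform strong consistency, which is met whenever $nb_n^d/\log\log n\to\infty$. We also find the exact normalization, constant included, for every density and every monotone bandwidth with $nb_n^{3d/2}\ge1$. When the density is continuous and positive at a vertex, we obtain a law of the iterated logarithm at the rate $\{\log\log n/(nb_n^d)\}^{1/2}$, with an explicit constant. These results give the sharp form of the uniform consistency theorem of Ouimet and Tolosana-Delgado.
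\end{abstract}

\section{Introduction}\label{sec:intro}

Aitchison and Lauder \cite{AL} proposed to estimate the density $f$ of compositional data by an average $\hat f_{n,b}$ of Dirichlet kernels with bandwidth $b$. Ouimet and Tolosana-Delgado \cite{OT} developed the asymptotic theory of this estimator. The result that they single out as their principal contribution is their Theorem~4: if $f$ is Lipschitz continuous and $nb^d\ge1$, then
\begin{equation}\label{eq:OT}
\sup_{s\in\Sd(bd)}|\hat f_{n,b}(s)-f(s)|=\OO\bigg(\frac{|\log b|(\log n)^{3/2}}{b^{d+1/2}\sqrt n}\bigg)+\OO(b^{1/2})\quad\text{a.s.},
\end{equation}
where $\Sd(\delta)$ is the simplex $\Sd$ with a boundary layer of width $\delta$ removed. This leaves open the behavior on the boundary, the true rate, and the exact range of bandwidths that give consistency.

We address all three questions. Our simplest conclusion is that, for Lipschitz $f$ and $nb^d\ge\log\log n$,
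\begin{equation}\label{eq:new}
\sup_{s\in\Sd}|\hat f_{n,b}(s)-f(s)|=\OO\bigg(\sqrt{\frac{\log\log n}{nb^d}}\,\bigg)+\OO(b^{1/2})\quad\text{a.s.}
\end{equation}
Optimizing over $b$ gives $(\log\log n/n)^{1/(2d+2)}$, whereas \eqref{eq:OT} gives $n^{-1/(4d+4)}$ up to logarithms. The stochastic term in \eqref{eq:new} is attained as soon as $f$ is positive at one vertex. The factor $\log n$ familiar from traditional kernels is absent because the largest fluctuations occur within distance $\OO(b)$ of the vertices. When $f$ vanishes at the vertices, the supremum may be governed by a face, by the interior, or by isolated observations. Our two general results, a series test for the rate and a formula for the exact constant, therefore make no assumption on $f$.

Section~\ref{sec:lit} reviews earlier work and Section~\ref{sec:def} gives the definitions. The results are stated in Section~\ref{sec:main} and illustrated in Section~\ref{sec:ex}. Section~\ref{sec:proofs} contains the proofs.

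\section{Overview of the literature}\label{sec:lit}

For $d=1$, $\hat f_{n,b}$ is the Beta kernel estimator of Chen \cite{Chen}. Bouezmarni and Rolin \cite{BR} proved its uniform consistency on $[0,1]$ by an integration by parts, which costs a factor $1/b$ and so needs $nb^2\to\infty$. Products of asymmetric kernels were treated in \cite{BRom}. Hirukawa, Murtazashvili and Prokhorov \cite{HMP} obtained upper bounds for Beta kernels on expanding compact subsets of the interior, and Funke and Hirukawa \cite{FH} studied Gamma kernels.

On the simplex, the closest result is \eqref{eq:OT}. Bouzebda, Nezzal and Elhattab \cite{BNE} gave uniform bounds for conditional $U$-statistics smoothed by Dirichlet and other asymmetric kernels. Bertin, Genest, Klutchnikoff and Ouimet \cite{BGKO} showed that $\hat f_{n,b}$ is not minimax under $L^p$ loss for $4\le p<\infty$. We know of no earlier exact uniform rate, and no necessary and sufficient bandwidth condition, on the closed simplex, even for $d=1$.

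For traditional kernels, the pointwise law of the iterated logarithm is due to Hall \cite{Hall}, and exact uniform rates to Stute \cite{Stute} and Gin\'e and Guillou \cite{GG}. Gawronski \cite{Gaw} proved laws of both kinds for estimators of Bernstein type. From \cite{GG} and from Einmahl and Mason \cite{EM} we borrow the use of Talagrand's inequality on blocks of sample sizes and bandwidths. Gin\'e, Koltchinskii and Zinn \cite{GKZ} found necessary and sufficient conditions in weighted uniform norms, where Gaussian fluctuations compete with single observations. The same competition appears here, and like them we prove necessity by symmetrization.

\section{Dirichlet kernels and cells: definitions and properties}\label{sec:def}

Let $\Sd=\{s\in[0,1]^d:\|s\|_1\le1\}$ and $s_{d+1}=1-\|s\|_1$. Coordinates are indexed by $i\in\{1,\dots,d+1\}$, and $\Sd(\delta)=\{s\in\Sd:\min_is_i\ge\delta\}$. Let $X_1,X_2,\dots$ be i.i.d.\ with law $F$ and density $f$ on $\Sd$, and write $Fg=\int g\,\mathrm{d}F$. All bandwidths lie in $(0,1/(d+1)]$. With $0^0=1$, put
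\[
K_{s,b}(x)=\frac{\Gamma(1/b+d+1)}{\prod_i\Gamma(s_i/b+1)}\prod_ix_i^{s_i/b},\qquad
\hat f_{n,b}(s)=\frac1n\sum_{l=1}^nK_{s,b}(X_l),
\]
and let $f_b(s)=FK_{s,b}$ and $\sigma_b^2(s)=FK_{s,b}^2$. We write $\|\cdot\|$ for the supremum norm on $\Sd$.

If $\xi$ has density $K_{s,b}$, the formulas for Dirichlet moments give, uniformly in $s$ and for every index set $I$,
\begin{equation}\label{eq:mom}
\EE\|\xi-s\|_1^2=\OO(b),\qquad \EE\prod_{i\in I}\xi_i\le\prod_{i\in I}(s_i+b).
\end{equation}
Thus $\|f_b-f\|\to0$ if $f$ is continuous, and $\|f_b-f\|=\OO(b^{1/2})$ if $f$ is Lipschitz. As observed in \cite{OT}, $K_{s,b}^2$ is a multiple of $K_{s,b/2}$. Computing the multiple gives, uniformly in $s$,
\begin{equation}\label{eq:var}
\sigma_b^2(s)=(1+\OO(b))\,\frac{\prod_i\gamma(s_i/b)}{b^d\,\gamma(1/b)}\,f_{b/2}(s),\qquad
\gamma(u)=\frac{\Gamma(2u+1)}{2^{2u+1}\Gamma^2(u+1)}=\frac{\Gamma(u+1/2)}{2\sqrt\pi\,\Gamma(u+1)}.
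\end{equation}
The function $\gamma$ decreases from $\gamma(0)=1/2$. It satisfies $\gamma(u)\sim(4\pi u)^{-1/2}$ as $u\to\infty$ and $|(\log\gamma)'(u)|\le C/(1+u)$.

A \emph{cell} is a nonempty set of the form
\[
Q=\big\{s\in\Sd:\lfloor\sqrt{s_i/b}\rfloor=m_i\text{ for all }i\big\},\qquad m\in\mathbb{N}_0^{d+1},
\]
and its \emph{weight} is $v_Q=b^{d+1/2}\prod_i(m_i+1)$. The cells form a partition $\QQ_b$ of $\Sd$. Up to constants, $1/v_Q$ is the height of the kernels $K_{s,b}$ with $s\in Q$ (Lemma~\ref{lem:kernel} below).

Two quantities built from the cells govern the uniform deviation. For $\mu\ge0$ and $\tau>0$, let
\[
\Theta_0(\mu,\tau)=\bigg(\frac{\mu}{\mu+\lceil\tau\rceil}\bigg)^{\lceil\tau\rceil},\qquad
\Theta(\mu,\tau)=\begin{cases}1,&\tau<\min(\mu,1),\\ \Theta_0(\mu,\tau),&\text{otherwise.}\end{cases}
\]
This stands in for the probability that a count with mean $\mu$ deviates from $\mu$ by more than $\tau$. The first quantity is
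\begin{equation}\label{eq:T}
T(n,b,t)=\sum_{Q\in\QQ_b}\Theta\big(nF(Q),\,n t v_Q\big).
\end{equation}
For the second, arrange the numbers $\sup\{\sigma_b(s):s\in Q\cap\Sd(\delta)\}$, one for each cell that meets $\Sd(\delta)$, as $\sigma_{(1)}\ge\sigma_{(2)}\ge\cdots$, and set
\begin{equation}\label{eq:r}
r(b,\delta,\ell)=\max_j\sigma_{(j)}\sqrt{2(\log j+\ell)},\qquad\ell\ge1.
\end{equation}

\section{Main results}\label{sec:main}

Throughout, $b_n\to0$ is a deterministic sequence, and
\[
D_n=\|\hat f_{n,b_n}-f_{b_n}\|,\qquad \ell_n=\log\log n,\qquad b_k^*=\min\{b_n:2^k\le n<2^{k+1}\}.
\]
For continuous $f$, let $f_*$ be the largest value of $f$ at a vertex. The letters $c,C$ denote positive constants that may depend on $d$ and $f$, and $u\asymp v$ means $cv\le u\le Cv$.

The first theorem requires no regularity of the density or of the bandwidth sequence.

\begin{theorem}[Series test]\label{thm:test}
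Let $f$ be any density. Let $t_n>0$ be such that $t_m/t_n$ is bounded away from $0$ and $\infty$ for $n\le m\le2n$, and put
\[
\Sigma(a)=\sum_{k\ge1}T(2^k,b_k^*,a\,t_{2^k}).
\]
Then $D_n=\OO(t_n)$ a.s.\ if and only if $\Sigma(a)<\infty$ for some $a>0$, and $D_n=\oo(t_n)$ a.s.\ if and only if $\Sigma(a)<\infty$ for all $a>0$.
\end{theorem}

The next theorem sharpens the consistency results of \cite{BR} and \cite{OT}. Its part (iii) gives \eqref{eq:new} and, like the results of \cite{EM}, also covers bandwidths chosen from the data.

\begin{theorem}[Uniform strong consistency]\label{thm:cons}
Let $f$ be continuous on $\Sd$.
\begin{itemize}
\item[(i)] $\|\hat f_{n,b_n}-f\|\to0$ a.s.\ if and only if $\sum_kT(2^k,b_k^*,a)<\infty$ for all $a>0$.
\item[(ii)] The following condition is sufficient for this convergence, and it is also necessary if $f_*>0$:
\begin{equation}\label{eq:prok}
\sum_k\exp\{-\e\,2^k(b_k^*)^d\}<\infty\quad\text{for all }\e>0.
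\end{equation}
It holds if $nb_n^d/\log\log n\to\infty$, and it is equivalent to this if $nb_n^d$ is nondecreasing.
\item[(iii)] Almost surely, for all large $n$ and simultaneously for all $b\ge n^{-1/d}$,
\[
\|\hat f_{n,b}-f_b\|\le C\bigg(\sqrt{\frac{\log\log n}{nb^d}}+\frac{\log\log n}{nb^d}\bigg).
\]
\end{itemize}
\end{theorem}

We turn to exact constants, that is, to the counterparts of the laws in \cite{Stute,GG}. One observation can change the estimator by an amount of order $1/(nb^d)$, and condition \eqref{eq:G} below keeps such jumps negligible.

\begin{theorem}[Exact rate for every density]\label{thm:exact}
Let $f$ be any density and put $\rho_n=n^{-1/2}\,r(b_n,0,\ell_n)$. Assume that
\begin{equation}\label{eq:G}
nb_n^d\ge1\ \text{ for large }n,\qquad \frac{\log\log n}{nb_n^d}=\oo(\rho_n).
\end{equation}
This holds for every $f$ if $\liminf nb_n^{3d/2}>0$. If $b_n$ is nonincreasing, then
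\[
\limsup_{n\to\infty}D_n/\rho_n=1\quad\text{a.s.}
\]
Without monotonicity, the upper limit lies in $[1,\sqrt2]$ a.s.
\end{theorem}

Neither $\sqrt2$ nor the exponent $3d/2$ can be lowered (Section~\ref{sec:ex}). When \eqref{eq:G} fails, Theorem~\ref{thm:test} still decides every rate, but we do not identify the constant.

The normalization $\rho_n$ is explicit when the faces of one dimension dominate. Let $s_{(1)}\ge\dots\ge s_{(d+1)}$ be the ordered coordinates of $s$, and let $p_k(s)=(s_{(1)}\cdots s_{(k+1)})^{1/2}$.

\begin{theorem}[Explicit constants]\label{thm:face}
Let $k\in\{0,\dots,d\}$ and $f=\varphi p_k$, where $\varphi$ is continuous on $\Sd$ and vanishes wherever $p_k$ does. Assume that the maximum $\varphi_*$ of $\varphi$ over the $k$-dimensional faces of $\Sd$ is positive. If $b_n$ is nonincreasing and $nb_n^{d+k/2}/\log\log n\to\infty$, then
\[
\limsup_{n\to\infty}\sqrt{\frac{nb_n^{d-k/2}}{k\log(1/b_n)+2\log\log n}}\;D_n=\sqrt{\frac{\varphi_*}{2^d\pi^{k/2}}}\quad\text{a.s.}
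\]
In particular ($k=0$), if $f$ is continuous, $f_*>0$, $b_n$ is nonincreasing and $nb_n^d/\log\log n\to\infty$, then
\begin{equation}\label{eq:LIL}
\limsup_{n\to\infty}\sqrt{\frac{nb_n^d}{2\log\log n}}\;\sup_{s\in\Sd}|\hat f_{n,b_n}(s)-f_{b_n}(s)|=\sqrt{2^{-d}f_*}\quad\text{a.s.}
\end{equation}
\end{theorem}

The bounds of \cite{OT} and \cite{HMP} concern trimmed domains. The next theorem measures what is gained by trimming, for any width that decreases to zero.

\begin{theorem}[Trimmed simplex]\label{thm:trim}
Let $f$ be continuous with $f_*>0$. Let $b_n$ and $\delta_n\ge0$ be nonincreasing and tend to $0$. Put $\kappa_n=\delta_n/b_n$ and $h_n=d\log(1+\kappa_n)+2\log\log n$. If $nb_n^d(1+\kappa_n)^{d/2}/h_n\to\infty$, then
\[
\limsup_{n\to\infty}\sqrt{\frac{nb_n^d}{\gamma(\kappa_n)^d\,h_n}}\;\sup_{s\in\Sd(\delta_n)}|\hat f_{n,b_n}(s)-f_{b_n}(s)|=\sqrt{f_*}\quad\text{a.s.}
\]
\end{theorem}

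Thus, on the set $\Sd(bd)$ of \eqref{eq:OT}, the law \eqref{eq:LIL} holds with $\gamma(d)^d$ in place of $2^{-d}$. Finally, we account for the bias.

\begin{corollary}[Best attainable rate]\label{cor:best}
Let $f$ be continuous with $f_*>0$ and $\|f_b-f\|\asymp b^\beta$ as $b\to0$, for some $\beta>0$. Put $t_n=(\ell_n/n)^{\beta/(d+2\beta)}$. Then $\|\hat f_{n,b_n}-f\|=\OO(t_n)$ a.s.\ for $b_n=t_n^{1/\beta}$, and no sequence $b_n\to0$ gives $\oo(t_n)$ a.s.
\end{corollary}

By \cite[Theorem~1]{OT}, $\beta=1$ when $f$ is twice continuously differentiable and its leading bias term is not identically zero. The best uniform rate is then $(\log\log n/n)^{1/(d+2)}$.

\section{Examples}\label{sec:ex}

Let $f$ be continuous with $f_*>0$. By Theorem~\ref{thm:cons}(ii), the bandwidth $b_n\asymp n^{-2/(d+4)}$, which is optimal for the mean integrated squared error in \cite{OT}, gives uniform strong consistency if and only if $d\le3$.

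A Lipschitz density that vanishes at the vertices, but not identically on the edges, falls under Theorem~\ref{thm:face} with $k=1$. The second mixture in \cite[Fig.~1]{OT} is of this type. A Dirichlet density whose parameters all exceed $3/2$ falls under $k=d$, where the classical rate $\{\log(1/b)/(nb^{d/2})\}^{1/2}$ appears for polynomial bandwidths.

The following proposition applies the series test to densities that vanish on the boundary. It also shows that the hypotheses of Theorem~\ref{thm:exact} are needed.

\begin{proposition}\label{prop:ex}
In (i) and (ii), let $f(x)$ be proportional to $\prod_ix_i^\nu$ with $\nu>0$, and let $b_n=n^{-\alpha}$ for large $n$, with $\alpha>0$.
\begin{itemize}
\item[(i)] $\|\hat f_{n,b_n}-f\|\to0$ a.s.\ if and only if $\alpha d<2-1/(1+\nu)$.
\item[(ii)] If $\nu=1/2$ and $\alpha>2/(3d)$, then $\limsup D_n/\rho_n=\infty$ a.s.
\item[(iii)] For the uniform density, some sequence $b_n\to0$ satisfies \eqref{eq:G} and $\limsup D_n/\rho_n=\sqrt2$ a.s.
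\end{itemize}
\end{proposition}

\section{Proofs}\label{sec:proofs}

Write $S_n(g)=\sum_{l\le n}\{g(X_l)-Fg\}$ and $H^2(s,x)=\sum_i(\sqrt{s_i}-\sqrt{x_i})^2$. The observations lie a.s.\ in the interior of $\Sd$, where $K_{s,b}(x)$ is continuous in $(s,b)$. Suprema over $(s,b)$ may therefore be taken over countable sets. Since $D_n$ is symmetric in $X_1,\dots,X_n$, every $\limsup D_n/t_n$ is a.s.\ constant by the Hewitt--Savage law.

\subsection{Proof of Theorem~\ref{thm:test}}

The idea is that $D_n$ behaves like the deviation of a histogram on the cells. Lemmas~\ref{lem:cells} and~\ref{lem:kernel} compare kernels with indicators of cells. Propositions~\ref{prop:up} and~\ref{prop:low} turn this comparison into matching tail bounds.

\begin{lemma}\label{lem:cells}
(a) Every cell satisfies $\mathrm{Vol}(Q)\le Cv_Q$ and $cb^d\le v_Q\le Cb^{d/2}$. For $R\ge1$ and $s\in\Sd$, at most $CR^d$ cells meet $\{x:H(s,x)\le R\sqrt b\}$. In particular, $\#\QQ_b\le Cb^{-d/2}$.

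(b) Let $J=(1+\delta/b)^{d/2}$, and let $v_{(1)}\le v_{(2)}\le\cdots$ be the weights of the cells that meet $\Sd(\delta)$. Then $v_{(j)}\ge cb^dJ\max\{1,(j/J)^{1/d}\}$.
\end{lemma}

\begin{proof}
Let $i^*$ maximize $m_i$. Since $\sum_im_i^2\le1/b<\sum_i(m_i+1)^2$, we have $m_{i^*}+1\asymp b^{-1/2}$, and hence
\begin{equation}\label{eq:v}
v_Q\asymp b^d\prod_{i\ne i^*}(m_i+1).
\end{equation}
Given $i^*$ and the other $m_i$, the same inequalities confine $m_{i^*}^2$ to an interval of length $Cb^{-1/2}$, so $m_{i^*}$ takes at most $C$ values. Now $\mathrm{Vol}(Q)\le\prod_{i\ne i^*}b(2m_i+1)$, and each $m_i$ takes at most $2R+2$ values on the ball in (a). This proves (a).

If $Q$ meets $\Sd(\delta)$, then $m_i+1\ge\max(1,\sqrt{\delta/b})\ge cJ^{1/d}$ for all $i$, so $v_Q\ge cb^dJ$. Moreover, $v_Q\le zb^dJ$ forces $m_i+1\le CzJ^{1/d}$ for $i\ne i^*$, which leaves at most $Cz^dJ$ cells. This proves (b).
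\end{proof}

\begin{lemma}\label{lem:kernel}
Let $V_b(s)=b^{-d/2}\prod_i(s_i+b)^{-1/2}$, $Q\in\QQ_b$ and $b'\ge b$.
\begin{itemize}
\item[(a)] For $s\in Q$, $\|K_{s,b}\|=K_{s,b}(s)\asymp V_b(s)\asymp1/v_Q$.
\item[(b)] For $s\in\Sd$ and $x\in Q$, $K_{s,b'}(x)\le Cv_Q^{-1}(b/b')^{d/2}e^{-H^2(s,x)/(2b')}$. Consequently,
\begin{equation}\label{eq:dom}
\sum_{Q\in\QQ_b}v_Q\sup_QK_{s,b'}\le C.
\end{equation}
\item[(c)] There is $s_Q\in\Sd$ such that $K_{s_Q,b}(x)\ge c/v_Q$ and $H(s_Q,x)\le C\sqrt b$ for all $x\in Q$.
\item[(d)] For $s\in\Sd$, $K_{s,b}\le(b'/b)^{d+1/2}K_{s,b'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N=1/b$, $\omega(u)=u^ue^{-u}/\Gamma(u+1)$ and $\mathrm{KL}(s,x)=\sum_is_i\log(s_i/x_i)$. Then
\begin{equation}\label{eq:KL}
K_{s,b}(x)=\frac{(N+1)\cdots(N+d)}{\omega(N)}\prod_i\omega(Ns_i)\;e^{-N\,\mathrm{KL}(s,x)}.
\end{equation}
We use the standard inequalities $H^2(s,x)\le\mathrm{KL}(s,x)\le\sum_i(s_i-x_i)^2/x_i$. Stirling's formula gives $\omega(u)\asymp(1+u)^{-1/2}$, whence (a).

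The map $y\mapsto\sqrt{1+y^2}$ is $1$-Lipschitz and at least $1$, so
\[
V_{b'}(s)\le V_{b'}(x)\{1+H(s,x)/\sqrt{b'}\}^{d+1}.
\]
Also $V_{b'}(x)\le(b/b')^{d/2}V_b(x)$. This gives the first claim of (b). The second follows because at most $Cj^d(b'/b)^{d/2}$ cells meet $\{x:H(s,x)\le j\sqrt{b'}\}$, for each $j\ge1$.

For (c), take any point of $Q$, set to zero its coordinates with $m_i=0$, and add the removed mass to its largest coordinate. That coordinate has $m_i\ge1$ because $b\le1/(d+1)$. Call the result $s=s_Q$, and let $x\in Q$. Then $N(s_i-x_i)^2/x_i$ is at most $1$ if $m_i=0$, and at most $(2m_i+1+d)^2/m_i^2$ otherwise. Thus $N\,\mathrm{KL}(s,x)\le C$. It follows that $H(s,x)\le C\sqrt b$ and $V_b(s)\asymp V_b(x)$, and \eqref{eq:KL} gives (c).

Finally, $\log u<(\Gamma'/\Gamma)(u+1)<\log u+1/(2u)$ shows that $\omega(u)$ decreases and $\sqrt u\,\omega(u)$ increases. Hence \eqref{eq:KL} divided by $N^{d+1/2}$ is nonincreasing in $N$, which is (d).
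\end{proof}

\begin{lemma}\label{lem:tal}
Let $B$ be a Borel set and let $\mathcal G$ be a countable class of functions $a\ind_B(x)\prod_ix_i^{u_i}$, $a>0$, on the interior of $\Sd$. Suppose that $g\le G\le U$ and $Fg^2\le\sigma^2$ for all $g\in\mathcal G$, where $G$ is measurable and $U$ is a constant. Then, for all $x>0$,
\[
\PP\Big(\max_{m\le n}\sup_{g\in\mathcal G}|S_m(g)|>\sigma\sqrt{2nx}+C\sqrt{nFG^2}+CUx\Big)\le e^{-x}.
\]
\end{lemma}

\begin{proof}
Let $E=\EE\sup_{\mathcal G}|S_n(g)|$. Bousquet's version \cite{Bou} of Talagrand's inequality, in the maximal form of \cite[Theorem~3.3.9]{GN}, states that the maximum exceeds $E+\{2(n\sigma^2+2UE)x\}^{1/2}+Ux/3$ with probability at most $e^{-x}$. This level is at most $\sigma\sqrt{2nx}+2E+2Ux$. The functions $\log(a\prod_ix_i^{u_i})$ lie in a vector space of dimension $d+2$. So $\mathcal G$ is a VC-subgraph class with index bounded in terms of $d$ \cite[Lemmas~2.6.15 and~2.6.18]{vdVW}. For such classes $E\le C\sqrt{nFG^2}$ \cite[Theorems~2.6.7 and~2.14.1]{vdVW}.
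\end{proof}

Given $n,b,t$ and a cell $Q$, we write $\mu=\mu_Q=nF(Q)$, $\tau=\tau_Q=ntv_Q$ and $j=\lceil\tau\rceil$. Cells with $F(Q)=0$ play no role and are ignored. We call $Q$ \emph{sparse} if $\tau<\min(\mu,1)$. Note that $\Theta_0$ and $\Theta$ are nonincreasing in $\tau$, and that
\begin{equation}\label{eq:theta}
e^{-j^2/\mu}\le\Theta_0(\mu,\tau)\le e^{-j^2/(\mu+j)}.
\end{equation}

\begin{proposition}[Upper tail bound]\label{prop:up}
For all $n,b$ and $t>0$,
\[
\PP\Big(\max_{m\le2n}\,\sup_{b'\ge b}\,\sup_{s\in\Sd}|S_m(K_{s,b'})|>Cnt\Big)\le C\,T(n,b,t).
\]
\end{proposition}

\begin{proof}
Let $Z_Q$ be the supremum of $|S_m(K_{s,b'}\ind_Q)|/\sup_QK_{s,b'}$ over the same $m,b',s$. We claim that
\begin{equation}\label{eq:cell}
\PP(Z_Q>C\tau_Q)\le C\,\Theta_0(\mu_Q,\tau_Q)\quad\text{if $Q$ is not sparse.}
\end{equation}
Suppose first that $\tau\ge\mu$. If $\xi$ counts the points $X_1,\dots,X_{2n}$ in $Q$, then $Z_Q\le\max(\xi,2\mu)$. For $\tau\le1$, this gives $\PP(Z_Q>2\tau)\le\PP(\xi\ge1)\le2\mu\le4\Theta_0$. For $\tau>1$, we have $\mu\le j\le2\tau$ and
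\[
\PP(Z_Q>22\tau)\le\PP(\xi\ge11j)\le\Big(\frac{2e\mu}{11j}\Big)^{11j}\le\Big(\frac{\mu}{2j}\Big)^j\le\Theta_0.
\]
Suppose next that $1\le\tau<\mu$. If $j^2<\mu$, then $\Theta_0\ge1/e$ and \eqref{eq:cell} is trivial. Otherwise apply Lemma~\ref{lem:tal} with $G=\ind_Q$, $U=1$, $\sigma^2=F(Q)$ and $x=j^2/\mu$. The level there is at most $C(j+\sqrt\mu+j^2/\mu)\le C\tau$, and $e^{-x}\le\Theta_0$. This proves \eqref{eq:cell}.

If some cell is sparse, then $T\ge1$ and there is nothing to prove. Otherwise, combine \eqref{eq:cell} and \eqref{eq:dom} with $|S_m(K_{s,b'})|\le\sum_QZ_Q\sup_QK_{s,b'}$.
\end{proof}

Let $(X_l')$ be an independent copy of $(X_l)$, and put $Y_l(s)=K_{s,b}(X_l)-K_{s,b}(X_l')$. Define $T_0$ as in \eqref{eq:T}, with $\Theta_0$ in place of $\Theta$.

\begin{proposition}[Lower tail bound]\label{prop:low}
If $b$ is small enough, depending on $f$ only, then for all $n$, $n'\ge n/2$ and $t>0$,
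\[
\PP\Big(\Big\|\sum_{l\le n'}Y_l\Big\|>cnt\Big)\ge c\min\{1,\,T_0(n,b,t)-2^{-n}\}.
\]
\end{proposition}

\begin{proof}
If $j>n$, then $\mu/(\mu+j)\le\min\{F(Q),1/2\}$. Such cells contribute at most $2^{-n}$ to $T_0$, and we discard them. Let $q_1<q_2<q_3$ be quartiles of the first coordinate of $X_1$. Among the remaining cells, either those that meet $\{x_1\le q_2\}$ or those that meet $\{x_1\ge q_2\}$ carry at least half of the sum. Keep only that family, and let $B=\{x_1\ge q_3\}$ or $B=\{x_1\le q_1\}$, respectively.

The sets $I_Q=\{l\le n':X_l\in Q,\ X_l'\in B\}$ are disjoint, and $\xi_Q=\#I_Q$ is binomial with mean at least $\lambda=\mu/8$. For small $b$, Lemma~\ref{lem:kernel}(b,c) gives $K_{s_Q,b}\le Cb^{-d}e^{-c/b}$ on $B$. Hence $Y_l(s_Q)\ge c/v_Q$ for $l\in I_Q$. For each cell put
\[
h=\Big\lceil\frac{j^2}{30(\mu+j)}\Big\rceil,\qquad w=\max\{1,\lfloor\lambda/h\rfloor\}.
\]
Then $h\sqrt w\ge cj$, because $h\ge j/60$ if $j\ge\mu$, and $h^2w\ge h\lambda/2\ge cj^2$ otherwise. Also, either $h=1$ or $h\le j^2/\{15(\mu+j)\}\le j/2$, so $h\le n'$.

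Let $(\e_l)$ be independent Rademacher signs. By the Paley--Zygmund inequality, a Rademacher sum is at least half its standard deviation with probability at least $3/32$. If $\xi_Q\ge hw$, split $I_Q$ into $h$ groups of size $w$ and a remainder. Then, conditionally on the data, the event
\[
A_Q=\Big\{\sum_{l\in I_Q}\e_lY_l(s_Q)>cnt\Big\}
\]
has probability at least $\frac12(3/32)^h\ge22^{-h}$, since $h\sqrt w/v_Q\ge cnt$.

If $h\le\lambda$, then $hw\le\lfloor\EE\xi_Q\rfloor$, so $\PP(\xi_Q\ge hw)\ge1/2$. If $h>\lambda$, then $w=1$. Splitting the $n'$ trials into $h$ groups of size at least $n'/(2h)$ then gives $\PP(\xi_Q\ge h)\ge\{\lambda/(4h)\}^h$. In both cases,
\[
P_Q:=22^{-h}\,\PP(\xi_Q\ge hw)\ge704^{-h}\min(1,\mu/h)^h\ge\Theta_0(\mu,\tau)/704.
\]
The last inequality is clear for $h=1$. For $h\ge2$, we have $h\le\frac1{15}\log(1/\Theta_0)$ by \eqref{eq:theta}, and $h\le j/2$, so each of the two factors is at least $\Theta_0^{1/2}$.

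The events $A_Q$ are conditionally independent. The multinomial counts $\xi_Q$ are negatively associated \cite{JP}, so $\EE\prod_Q\chi_Q(\xi_Q)\le\prod_Q\EE\chi_Q(\xi_Q)$ for nonnegative nonincreasing functions $\chi_Q$. Therefore
\[
\PP\Big(\bigcap_QA_Q^c\Big)\le\prod_Q(1-P_Q)\le\exp\{-c(T_0-2^{-n})\}.
\]
L\'evy's inequality states that $\PP(\max_k\|W_k\|>y)\le2\,\PP(\|\sum_kW_k\|>y)$ for independent symmetric random vectors $W_k$ \cite[Proposition~2.3]{LT}. Apply it, conditionally on the data, to the sums $\sum_{l\in I_Q}\e_lY_l$ and the sum over the remaining indices. Since $\sum_l\e_lY_l$ has the law of $\sum_lY_l$, the claim follows.
\end{proof}

We can now prove Theorem~\ref{thm:test}. Constants may depend on the sequence $(t_n)$, but not on $a$. Let $L=\limsup D_n/t_n$. If $\Sigma(a)<\infty$, then $L\le Ca$ by Proposition~\ref{prop:up} and the Borel--Cantelli lemma. It remains to show that $L<a$ implies $\Sigma(Ca)<\infty$.

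Let $L<a$, and choose $n_k\in[2^k,2^{k+1})$ with $b_{n_k}=b_k^*$. Form the $Y_l$ with this bandwidth, and put $\Delta_k=\sum_{n_{k-2}<l\le n_k}Y_l$ and $y_k=2an_kt_{n_k}$. Almost surely, only finitely many of the events $\{\|\sum_{l\le n_k}Y_l\|>y_k\}$ occur. By the symmetry of $\Delta_k$, the $k$th event has conditional probability at least $\PP(\|\Delta_k\|>y_k)/2$ given the first $n_{k-2}$ pairs $(X_l,X_l')$. The conditional Borel--Cantelli lemma, applied to even and odd $k$ separately, shows that these probabilities are summable. Since $n_k-n_{k-2}\ge2^{k-1}$, Proposition~\ref{prop:low} gives
\begin{equation}\label{eq:T0}
\sum_kT_0(2^k,b_k^*,a_1t_{2^k})<\infty,\qquad a_1=Ca.
\end{equation}

To pass from $T_0$ to $T$, take $n=2^k$, $b=b_k^*$ and $t=a_1t_n$. A sparse cell contains one of $X_1,\dots,X_{2n}$ with probability at most $\min(1,2\mu)\le3\Theta_0$. By \eqref{eq:cell} and \eqref{eq:T0}, a.s.\ for all large $k$, the sparse cells are empty and the other cells satisfy $Z_Q\le C\tau_Q$. For a sparse cell $Q$, \eqref{eq:dom} and Lemma~\ref{lem:kernel}(c) then give
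\[
-an_kt_{n_k}\le S_{n_k}(K_{s_Q,b})\le Cnt-c\mu_Q/v_Q.
\]
Hence $\mu_Q\le C\tau_Q$ for all sparse cells and all large $k$. After $a_1$ is multiplied by this constant, no cell is sparse for large $k$, so $T=T_0$. Thus $\Sigma(Ca)<\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:cons} and Corollary~\ref{cor:best}}

Part (i) is Theorem~\ref{thm:test} with $t_n=1$, because $\|f_b-f\|\to0$. The rest follows from two estimates of $T$.

Let $y=nb^dt^2/(1+t)$. If $y\ge C$, then $\tau_Q\ge1$ for all cells. Since $\mu_Q\le Cnv_Q$, \eqref{eq:theta} gives
\begin{equation}\label{eq:bdd}
\Theta(\mu_Q,\tau_Q)\le\exp\{-cnv_Qt^2/(1+t)\}\quad\text{whenever }\tau_Q\ge1.
\end{equation}
By Lemma~\ref{lem:cells}(b), $T\le\sum_j\exp(-cyj^{1/d})\le Ce^{-cy}$. Proposition~\ref{prop:up} now yields
\begin{equation}\label{eq:DKW}
\PP\Big(\max_{n\le m\le2n}\,\sup_{b'\ge b}\|\hat f_{m,b'}-f_{b'}\|>t\Big)\le C\exp\Big(-\frac{cnb^dt^2}{1+t}\Big)
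\end{equation}
for all $n,b,t$, the case of bounded $y$ being trivial.

Suppose that $f_*>0$. Near a vertex where $f=f_*$, consider the set on which the $d$ small coordinates are less than $b$. It has volume $b^d$ and consists of at most $C$ cells, each of weight at most $Cb^d$. For small $b$ and $t$, one of them has $\mu\ge cnb^d$ and $\tau\le Cnb^dt<\mu$. Either $\tau<1$ and $\Theta=1$, or $\Theta\ge e^{-4\tau^2/\mu}$ by \eqref{eq:theta}. Thus
\begin{equation}\label{eq:vertex}
T(n,b,t)\ge\exp(-Cnb^dt^2)\quad\text{for small $b$ and $t$.}
\end{equation}

The sufficiency of \eqref{eq:prok} follows from \eqref{eq:DKW}, and its necessity from (i) and \eqref{eq:vertex}. Clearly $nb_n^d/\ell_n\to\infty$ implies \eqref{eq:prok}. Conversely, if $nb_n^d$ is nondecreasing, then $z_k=2^kb_{2^k}^d$ is nondecreasing and \eqref{eq:prok} gives $\sum_ke^{-\e z_k}<\infty$. Hence $ke^{-\e z_k}\to0$ for all $\e>0$, so $z_k/\log k\to\infty$. This proves (ii).

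For (iii), apply \eqref{eq:DKW} with $n=2^k$, with the $\OO(k)$ bandwidths $b=2^{-j}/(d+1)\ge(2n)^{-1/d}/2$, and with $t=A(\sqrt z+z)$, where $z=\ell_n/(nb^d)$. For a large constant $A$, each probability is $\OO(k^{-3})$, and the Borel--Cantelli lemma applies.

The upper bound in Corollary~\ref{cor:best} follows from (iii). Suppose that $\|\hat f_{n,b_n}-f\|=\oo(t_n)$ a.s. If $b_n^\beta\ge\e t_n$ along a subsequence, then $nb_n^dt_n^2\to\infty$ along it. By \eqref{eq:DKW}, $D_n/t_n\to0$ in probability along it, which contradicts $\|f_{b_n}-f\|\ge c\e t_n$. So $b_n^\beta=\oo(t_n)$. It follows that $D_n=\oo(t_n)$ a.s.\ and $nb_n^dt_n^2=\oo(\ell_n)$. By \eqref{eq:vertex}, the $k$th term of $\Sigma(1)$ is at least $k^{-\oo(1)}$, which contradicts Theorem~\ref{thm:test}. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}

The formula \eqref{eq:r} describes the maximum of independent Gaussian variables, one for each cell. We show that each cell behaves like a single variable and that distant cells are almost uncorrelated, whatever $f$ is.

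\begin{lemma}\label{lem:cov}
\begin{itemize}
\item[(a)] If $A=Q\cap\Sd(\delta)$ is nonempty, then $F(\sup_{s\in A}K_{s,b}^2)\le C\sup_{s\in A}\sigma_b^2(s)$.
\item[(b)] If $R\ge1$ and $\max_i|\sqrt{s_i}-\sqrt{s_i'}|\ge R\sqrt b$, then $K_{s,b}K_{s',b}\le e^{-R^2/8}K_{(s+s')/2,b}^2$.
\item[(c)] For small $b$ and $\delta$, $\sigma_{(j)}^2\ge cb^{-d/2}$ for all $j\le cb^{-d/2}$.
\item[(d)] $f_b(s)/\sigma_b(s)\to0$ as $\sigma_b(s)\to\infty$, uniformly in $(s,b)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\Psi(u)=\log\Gamma(1+u)$ satisfies $1/(1+u)\le\Psi''(u)\le2/(1+u)$.

(a) The closure of $A$ is a polytope with at most $C$ vertices $s^k$. For a convex combination $s=\sum_kw_ks^k$, we have $K_{s,b}=e^\Delta\prod_kK_{s^k,b}^{w_k}$, where
\[
\Delta=\sum_i\Big\{\sum_kw_k\Psi(s_i^k/b)-\Psi(s_i/b)\Big\}\le\sum_i\frac{(2m_i+1)^2}{1+m_i^2}\le C.
\]
So $K_{s,b}^2\le C\sum_kK_{s^k,b}^2$. Integrate, and use the continuity of $\sigma_b$.

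(b) With $u=s/b$ and $u'=s'/b$, the ratio $K_{s,b}K_{s',b}/K_{(s+s')/2,b}^2$ equals
\[
\exp\Big[-\sum_i\big\{\Psi(u_i)+\Psi(u_i')-2\Psi((u_i+u_i')/2)\big\}\Big].
\]
The $i$th term is at least $(u_i-u_i')^2/\{4+4\max(u_i,u_i')\}$. This is at least $R^2/8$ when $|\sqrt{u_i}-\sqrt{u_i'}|\ge R$.

(c) Choose $\delta_0>0$ with $F(\Sd(2\delta_0))\ge1/2$. By Lemma~\ref{lem:cells}(a), the cells that meet $\Sd(2\delta_0)$ and have $F(Q)\ge cb^{d/2}$ carry mass at least $1/4$. By the absolute continuity of $F$, their union has volume at least $c$, so there are at least $cb^{-d/2}$ of them. For each of them and for small $b$, $s_Q\in\Sd(\delta_0)$ and $\sigma_b^2(s_Q)\ge cF(Q)/v_Q^2\ge cb^{-d/2}$. Any one cell contains at most $C$ of the points $s_Q$.

(d) Write $K=K_{s,b}$ and $\sigma=\sigma_b(s)$. Then $FK\le\sqrt\sigma+\sigma F(K>\sqrt\sigma)^{1/2}$, and the set $\{K>\sqrt\sigma\}$ has volume at most $\sigma^{-1/2}$. Use absolute continuity again.
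\end{proof}

The next lemma is a standard second moment argument with exponential tilting.

\begin{lemma}\label{lem:tilt}
For each $\e\in(0,1/10)$ there is $\zeta>0$ with the following property. Let $x\ge1/\zeta$, and let $g_1,\dots,g_M$ satisfy $0\le g_k\le\zeta\sqrt{n/x}$, $Fg_k\le\zeta$, $Fg_k^2=1$, and $F(g_kg_{k'})\le1/x$ for $k\ne k'$. Then
\[
\PP\Big(\max_kS_n(g_k)\ge(1-\e)^2\sqrt{2nx}\Big)\ge\frac1{4\,(M^{-1}e^{(1-\e)x}+e^4)}.
\]
\end{lemma}

\begin{proof}
Here $\oo(1)$ refers to $\zeta\to0$. Put $\lambda=(1-\e)\sqrt{2x/n}$, $\phi_k=Fe^{\lambda g_k}$, and
\[
W_k=\phi_k^{-n}\exp\Big\{\lambda\sum_{l\le n}g_k(X_l)\Big\},\qquad B_k=\{|S_n(g_k)-n\lambda|\le\e n\lambda/2\}.
\]
For $0\le u\le\lambda$, the law proportional to $e^{ug_k}\,\mathrm{d}F$ has density $1+\oo(1)$ with respect to $F$, so $g_k$ has variance $1+\oo(1)$ under it. Integrating in $u$ shows that the mean of $g_k-Fg_k$ at $u=\lambda$ is $\lambda(1+\oo(1))$, and that $\log\phi_k=\lambda Fg_k+\lambda^2(1+\oo(1))/2$. Chebyshev's inequality under the tilted law gives $\EE[W_k\ind_{B_k}]\ge1/2$. On $B_k$,
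\[
W_k\le\exp\{(1+\e+\oo(1))n\lambda^2/2\}\le e^{(1-\e)x}.
\]
For $k\ne k'$, since the functions are nonnegative,
\[
Fe^{\lambda(g_k+g_{k'})}\le\phi_k\phi_{k'}+F\{(e^{\lambda g_k}-1)(e^{\lambda g_{k'}}-1)\}\le\phi_k\phi_{k'}(1+2\lambda^2/x).
\]
Hence $\EE[W_kW_{k'}]\le e^4$. Apply $\PP(W>0)\ge(\EE W)^2/\EE W^2$ to $W=\sum_kW_k\ind_{B_k}$.
\end{proof}

\begin{proposition}[Sharp deviation estimates]\label{prop:sharp}
For each $\e\in(0,1/10)$ there are $\eta\in(0,\e)$ and $L<\infty$ with the following property. Write $r=r(b,\delta,\ell)$ and $J=(1+\delta/b)^{d/2}$. Assume that $b,\delta\le1/L$, $\ell\ge L$ and
\begin{equation}\label{eq:cond}
\sqrt n\,r\,b^dJ\ge L(\ell+\log J).
\end{equation}
Then, for every $\theta\in(1,2]$,
\begin{gather}
\PP\Big(\max_{m\le n}\,\sup_{e^{-\eta}b\le b'\le b}\,\sup_{s\in\Sd(\delta)}|S_m(K_{s,b'})|>(1+\e)\theta\sqrt n\,r\Big)\le C_\theta\,e^{-\theta^2\ell},\label{eq:sharpup}\\
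\PP\Big(\sup_{s\in\Sd(\delta)}S_n(K_{s,b})\ge(1-\e)^3\sqrt n\,r\Big)\ge e^{-\ell}.\label{eq:sharplow}
\end{gather}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:cells}(b) and \eqref{eq:cond} give, for all $j$,
\begin{equation}\label{eq:jump}
\frac{\log j+\ell}{v_{(j)}}\le C\,\frac{\log J+\ell}{b^dJ}\le\frac{C\sqrt n\,r}{L}.
\end{equation}

Consider a cell $Q$ of rank $j$ among the $\sigma_{(\cdot)}$ and of rank $j'$ among the $v_{(\cdot)}$. Apply Lemma~\ref{lem:tal} to the kernels $K_{s,b'}$ with $s\in Q\cap\Sd(\delta)$ and $e^{-\eta}b\le b'\le b$. By Lemmas~\ref{lem:kernel}(a,d) and~\ref{lem:cov}(a), we may take $\sigma=e^{(d+1)\eta}\sigma_{(j)}$, $FG^2\le C\sigma_{(j)}^2\le Cr^2/\ell$ and $U=C/v_Q$. With $x=\theta^2\{\log\min(j,j')+\ell\}$, the level in that lemma is at most
\[
\sqrt n\,r\,\big(e^{(d+1)\eta}\theta+C\ell^{-1/2}+C/L\big)\le(1+\e)\theta\sqrt n\,r
\]
for small $\eta$ and large $L$. The probabilities $e^{-x}$ add up to at most $2e^{-\theta^2\ell}\sum_jj^{-\theta^2}$. This proves \eqref{eq:sharpup}.

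Now let $j$ attain the maximum in \eqref{eq:r}, and put $x=\log j+\ell$, so that $r=\sigma_{(j)}\sqrt{2x}$. In each of the first $j$ cells, pick a point of $\Sd(\delta)$ where $\sigma_b\ge(1-\e)\sigma_{(j)}$. Keep the $\lceil j/2\rceil$ points whose cells have the largest weights. By \eqref{eq:jump}, these cells satisfy $x/v_Q\le C\sqrt n\,r/L$. By Lemma~\ref{lem:cells}(a), a greedy selection leaves $M\ge cj/x^d$ points $s^k$, any two of which satisfy the hypothesis of Lemma~\ref{lem:cov}(b) with $R=x$.

Let $g_k=K_{s^k,b}/\sigma_b(s^k)$. Then $g_k\le C\sqrt{n/x}/L$. By the choice of $j$, $\sigma_{(1)}^2\ell\le\sigma_{(j)}^2x$. Since $\Sd(\delta)$ is convex, it follows that $F(g_kg_{k'})\le2xe^{-x^2/8}\le1/x$ for $k\ne k'$. The same inequality and Lemma~\ref{lem:cov}(c) give
\[
\sigma_{(j)}^2\ge\frac{\sigma_{(1)}^2}{1+\log j}\ge\frac{cb^{-d/2}}{\log(1/b)},
\]
so $Fg_k\le\zeta$ for large $L$, by Lemma~\ref{lem:cov}(d). Thus Lemma~\ref{lem:tilt} applies. For large $L$, both $e^4$ and $M^{-1}e^{(1-\e)x}\le Cx^de^{\ell-\e x}$ are at most $e^\ell/8$. This proves \eqref{eq:sharplow}.
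\end{proof}

We now prove Theorem~\ref{thm:exact}. By Lemma~\ref{lem:cov}(c), $n\rho_n^2\ge cb_n^{-d/2}\log(1/b_n)$, so
\[
\Big(\frac{\ell_n}{nb_n^d\rho_n}\Big)^2\le\frac{C\ell_n^2}{nb_n^{3d/2}\log(1/b_n)}.
\]
If $\liminf nb_n^{3d/2}>0$, this tends to $0$, as one sees by treating $b_n\le n^{-1/(3d)}$ and $b_n>n^{-1/(3d)}$ separately. So \eqref{eq:G} holds in that case. In general, \eqref{eq:G} ensures that \eqref{eq:cond} eventually holds in each application below.

\emph{Lower bound.} Let $n_k=k^k$, and take $b=b_{n_k}$, $\delta=0$ and $\ell=\ell_{n_k}$. Apply \eqref{eq:sharplow} to the observations with indices in $(n_{k-1},n_k]$. These events are independent and $\sum_ke^{-\ell_{n_k}}=\sum_k1/(k\log k)=\infty$, so infinitely many occur a.s. By \eqref{eq:sharpup} with $n=\lceil\e^2n_k\rceil$ and $\theta=2$, the first $n_{k-1}$ observations eventually contribute at most $3\e\sqrt{n_k}\,r$. Letting $\e\to0$ gives $\limsup D_n/\rho_n\ge1$.

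\emph{Upper bound.} For a large integer $q$, let $I_q=\{n:q\le\ell_n<q+1\}$ and $r(b)=r(b,0,q)$. Then $r(b_n)\le\sqrt n\,\rho_n\le2r(b_n)$ on $I_q$.

Let $b\le b'$. A cell of $\QQ_{b'}$ meets at most $A=C(b'/b)^{d/2}$ cells of $\QQ_b$. By Lemma~\ref{lem:kernel}(d), $\sigma_{(j)}$ at bandwidth $b$ is therefore at most $(b'/b)^{d+1/2}$ times $\sigma_{(j')}$ at bandwidth $b'$, where $j'=\lceil j/A\rceil$. Since $\log j+q\le(\log j'+q)A^{1/q}$, we get $r(b)\le e^{C/q}(b'/b)^{d+1}r(b')$. In terms of $\Phi(b)=\log r(b)+(d+2)\log b$, this reads
\begin{equation}\label{eq:Phi}
\Phi(b')-\Phi(b)\ge\log(b'/b)-C/q,\qquad b\le b'.
\end{equation}
Moreover, $1\le r(b_n)\le Cb_n^{-d}\{\log(1/b_n)+q\}^{1/2}$ and $nb_n^d\ge1$, so $|\Phi(b_n)|+\log n\le Ce^q$ on $I_q$.

Group the indices of $I_q$ by the pair $(\lfloor2\eta^{-1}\log n\rfloor,\lfloor2\eta^{-1}\Phi(b_n)\rfloor)$, which gives $\OO(e^{2q})$ groups. If $b_n$ is nonincreasing, group them instead by $\lfloor2\eta^{-1}\{\log n-\Phi(b_n)\}\rfloor$, which gives $\OO(e^q)$ groups. Let $\bar n$ and $\bar b$ be the largest index and the largest bandwidth in a group. In both cases, \eqref{eq:Phi} shows that for large $q$ every $n$ in the group satisfies $\bar n\le e^\eta n$, $\bar b\le e^\eta b_n$ and $\Phi(\bar b)-\Phi(b_n)\le\eta$. Hence $c\,r(b_n)\le r(\bar b)\le e^\eta r(b_n)$. By \eqref{eq:sharpup} with $(\bar n,\bar b,0,q)$ in place of $(n,b,\delta,\ell)$, we have
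\[
D_n\le(1+\e)e^{2\eta}\theta\rho_n\quad\text{for all $n$ in the group,}
\]
except on an event of probability at most $C_\theta e^{-\theta^2q}$. These probabilities are summable over all groups and all $q$ if $\theta>\sqrt2$, and in the monotone case if $\theta>1$. The Borel--Cantelli lemma completes the proof. \qed

\subsection{Proof of Theorems~\ref{thm:face} and~\ref{thm:trim}}

We evaluate $r$ as $b,\delta\to0$ and $\ell\to\infty$. Suppose that $\Lambda>0$ and $J\ge1$, depending on $b$ and $\delta$, satisfy:
\begin{itemize}
\item[(1)] $\sigma_{(1)}^2\le(1+\oo(1))\Lambda$;
\item[(2)] $\sigma_{(j)}^2\le C\Lambda(J/j)^{1/d}$ for all $j$;
\item[(3)] for each $\e>0$ there is $c_\e>0$ such that eventually $\sigma_{(j)}^2\ge(1-\e)\Lambda$ for $j=\lceil c_\e J\rceil$.
\end{itemize}
Property (2) gives $\sigma_{(j)}^2\log(j/J)\le C\Lambda$. Together with (1) and (3), this yields
\begin{equation}\label{eq:eval}
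r^2(b,\delta,\ell)\sim2\Lambda(\log J+\ell).
\end{equation}

For Theorem~\ref{thm:face}, take $\delta=0$, $\Lambda=2^{-d}\pi^{-k/2}\varphi_*b^{k/2-d}$ and $J=b^{-k/2}$. If $\xi$ has density $K_{s,b/2}$, then \eqref{eq:mom} gives $\EE p_k^2(\xi)\le C\prod_{i\le k+1}(s_{(i)}+b)$ and $\EE\varphi^2(\xi)=\varphi^2(s)+\oo(1)$, uniformly in $s$. By \eqref{eq:var} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:facebound}
\sigma_b^2(s)\le C\Lambda\,\{\varphi(s)+\oo(1)\}\prod_{i>k+1}(1+s_{(i)}/b)^{-1/2}.
\end{equation}
By compactness, it suffices to check (1) along sequences $s\to s^0$. If $s^0$ does not have exactly $k+1$ nonzero coordinates, then \eqref{eq:facebound} is $\oo(\Lambda)$. If it does, then \eqref{eq:var} and $\gamma\le1/2$ give
\[
\sigma_b^2(s)\le\{2^{k-d}(4\pi)^{-k/2}\varphi(s^0)+\oo(1)\}\,b^{k/2-d},
\]
with equality when $s$ stays in the $k$-dimensional face containing $s^0$. This proves (1). It also proves (3): cells have diameter $\OO(\sqrt b)$, so a fixed neighborhood, within its face, of a point where $\varphi=\varphi_*$ meets at least $c_\e J$ cells. Next, if $\sigma_b^2\ge\Lambda/z$ somewhere on a cell, then \eqref{eq:facebound} forces $z\ge c$, and the $d-k$ smallest indices of the cell satisfy $m_i+1\le Cz$. As in Lemma~\ref{lem:cells}, there are at most $Cz^dJ$ such cells, which gives (2). By \eqref{eq:eval}, the assumption $nb_n^{d+k/2}/\ell_n\to\infty$ implies \eqref{eq:G}, and Theorem~\ref{thm:face} follows from Theorem~\ref{thm:exact}.

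For Theorem~\ref{thm:trim}, take $\kappa=\delta/b$, $J=(1+\kappa)^{d/2}$ and $\Lambda=f_*b^{-d}\gamma(\kappa)^d\asymp1/(b^dJ)$. On $\Sd(\delta)$, each factor $\gamma(s_i/b)$ in \eqref{eq:var} is at most $\gamma(\kappa)$, and $\gamma(s_{(1)}/b)/\gamma(1/b)$ is bounded. If $s$ tends to a vertex, this ratio tends to $1$. If $s$ tends to any other point, then $\gamma(s_{(2)}/b)=\OO(\sqrt b)=\oo(\gamma(\kappa))$. This proves (1). Since $\sigma_b^2\le C/v_Q$ on $Q$, (2) follows from Lemma~\ref{lem:cells}(b). For (3), consider the points near a vertex with $f=f_*$ whose $d$ small coordinates lie in $[\delta,(1+\e)\delta]$. They meet at least $c_\e J$ cells and eventually satisfy $\sigma_b^2\ge(1-C\e)\Lambda$.

Thus $r^2(b_n,\delta_n,\ell_n)\sim f_*b_n^{-d}\gamma(\kappa_n)^dh_n$, and the bandwidth assumption gives \eqref{eq:cond} for every $L$. The lower bound follows as in Theorem~\ref{thm:exact}, with $\delta=\delta_{n_k}$. For the upper bound, group $I_q$ by $\lfloor\eta^{-1}\log[n/\{b_n(b_n+\delta_n)\}]\rfloor$. Since $nb_n^{d/2}\to\infty$, there are $\OO(e^q)$ groups. By monotonicity, each of $n$, $b_n$ and $b_n+\delta_n$ varies by a factor of at most $e^\eta$ within a group. If $\underline\delta$ is the smallest $\delta_n$ in the group, then \eqref{eq:eval} and the bound on $(\log\gamma)'$ give $r(\bar b,\underline\delta,q)=e^{\OO(\eta)}r(b_n,\delta_n,\ell_n)$ for large $q$. Apply \eqref{eq:sharpup} with $(\bar n,\bar b,\underline\delta,q)$ and any $\theta\in(1,2]$, and conclude by the Borel--Cantelli lemma. \qed

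\subsection{Proof of Proposition~\ref{prop:ex}}

(i) Write $b=b_n$. Suppose that $\alpha d<2-1/(1+\nu)$, fix $a>0$, and let $z=n^{\e-1}$ with $\e>0$ small. By \eqref{eq:bdd}, the cells with $v_Q>z$ contribute at most $Cb^{-d/2}\exp(-c_an^\e)$ to $T(n,b,a)$. The other cells satisfy $F(Q)\le Cv_Q(zb^{-d/2})^{2\nu}=\oo(v_Q)$, so they are not sparse. By \eqref{eq:v}, there are at most $Czb^{-d}(\log n)^{d-1}$ of them. Since $\Theta_0\le\mu$, they contribute at most $Cn(z^2b^{-d})^{1+\nu}(\log n)^{d-1}$. Both contributions decay like a power of $n$ or faster. The same holds when $b$ is multiplied by a bounded factor, so Theorem~\ref{thm:cons}(i) gives consistency.

For the converse and for (ii), let $y=n^{-1/(d+d\nu)}$, which is at least $b$ in both cases. The set $\{x_1,\dots,x_d\le y\}$ has probability of order $1/n$. So, with probability at least $c$, it contains an observation $s$. At that point, Lemma~\ref{lem:kernel}(a) and \eqref{eq:mom} give
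\[
\hat f_{n,b}(s)\ge c\,n^{-1}(by)^{-d/2},\qquad f(s)\le Cy^{d\nu},\qquad\text{and}\quad f_b(s)\le Cy^{d/2}\ \text{ if }\nu=1/2.
\]
If $\alpha d\ge2-1/(1+\nu)$, the first quantity is at least $c$ while $f(s)\to0$. Hence consistency fails.

(ii) Write $b^{-d/2}=n^{1/3+\e}$ with $\e>0$. The last display gives $D_n\ge cn^{\e-1/3}$ with probability at least $c$. On the other hand, $\sigma_b^2\le CV_bf_b\le Cb^{-d/2}$ by \eqref{eq:mom}, so $\rho_n\le Cn^{\e/2-1/3}\sqrt{\log n}$. The zero--one law gives the claim.

(iii) Let $n_k=k^k$ and $M=\lfloor k/(4d)\rfloor$. For large $k$, put $b_n=k^{-m}$ if $n=n_k+m$ with $1\le m\le M$. For the other large $n$, put $b_n=n^{-1/(4d)}$. Then $b_n\to0$ and $b_n^{-d}\le n^{1/4}$, so \eqref{eq:G} holds. Fix a vertex $s$ and let $g_m=K_{s,b}/\sigma_b(s)$ with $b=k^{-m}$. Since $F(K_{s,b}K_{s,b'})\asymp(b+b')^{-d}$, we have
\[
g_m\le Cn_k^{1/8},\qquad Fg_m\le Ck^{-d/2},\qquad F(g_mg_{m'})\le Ck^{-d/2}\quad(m\ne m').
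\]
Apply Lemma~\ref{lem:tilt} with $x=2\log k$ to the observations with indices in $(n_{k-1},n_k]$. The resulting events are independent and have probability at least $c/k$, so infinitely many occur a.s. By Lemma~\ref{lem:tal} with $x=3\log k$, applied to each $g_m$, we have $\max_m|S_{n_{k-1}}(g_m)|=\oo(\sqrt{n_k})$ a.s. The at most $k$ observations after $n_k$ contribute $\OO(kn_k^{1/8})$. Hence, infinitely often,
\[
nD_n\ge(1-3\e)\,\sigma_{b_n}(s)\sqrt{4n\ell_n}.
\]
By \eqref{eq:eval}, $n\rho_n\sim\sigma_{b_n}(s)\sqrt{2n\ell_n}$. The upper limit of $D_n/\rho_n$ is therefore at least $\sqrt2$, and Theorem~\ref{thm:exact} gives equality. \qed

\end{document}
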